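\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Boundary rational qKZ for symmetric pairs]
{Differential equations compatible with boundary rational qKZ equations for arbitrary symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
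We attach a boundary rational qKZ equation to a simple Lie algebra with two involutions, and construct commuting differential operators compatible with it. The sites and the two boundaries carry finite-dimensional irreducible modules over the Yangian and the twisted Yangians. The required $K$-matrices are shown to exist in all types. Takeyama's system is the case of the vector representation of $\mathfrak{sl}_{2N}$. Equal involutions give a trigonometric boundary Casimir connection.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to construct differential equations compatible with the boundary rational qKZ equation for every simple Lie algebra and every pair of involutions.

Let $\g$ be a complex simple Lie algebra and $Y$ its Yangian. Let $\theta_-,\theta_+$ be nontrivial involutions of $\g$. They need not commute or be conjugate. They determine twisted Yangians $Y^-,Y^+\subset Y$. Take finite-dimensional irreducible modules $V_1,\dots,V_n$ over $Y$ and $W_\pm$ over $Y^\pm$. We assume that twisting by $\theta_+\theta_-$ preserves the isomorphism class of each $V_j$, so that a particle returns to its own module after two reflections. This is automatic if $\theta_+\theta_-$ is inner. Let $\fa\subset\g$ be a commutative subspace of semisimple elements on which $\theta_-=\theta_+=-1$. The boundary rational qKZ equation is a system
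\[
f(t\,|\dots,y_m-c,\dots)=Q_m(t\,|\,y)f(t\,|\,y)\qquad(1\le m\le n)
\]
for a function on $\fa\times\C^n$ with values in $W_-\otimes V_1\otimes\dots\otimes V_n\otimes W_+$. Here $Q_m$ is a product of $R$-matrices and two $K$-matrices, and $t\in\fa$ rotates the left boundary. Systems of this shape go back to Cherednik \cite{C}.

We give explicit commuting operators
\[
D_h(t\,|\,y)=c\,\partial_h+L_h(t\,|\,y)\qquad(h\in\fa)
\]
and prove that the equations $D_hf=0$ are compatible with the difference equations (Theorem \ref{thm:main}). The operator $L_h$ is the iterated coproduct of one element of $Y$. The main point is that this element lies both in $Y^+$ and in the rotated copy of $Y^-$.

The closest earlier result is Takeyama's \cite[Theorem 3.3]{T}. It treats $\g=\mathfrak{sl}_{2N}$ with both involutions of signature $(N,N)$, vector representations at all sites and one-dimensional boundary modules. Without boundaries, compatible differential equations were found by Tarasov and Varchenko for $\mathfrak{gl}_N$ \cite{TV} and by Toledano Laredo for all simple $\g$ \cite{TL}. From \cite{TL} we take the idea of placing the coefficients in the Yangian, so that compatibility follows from intertwining properties. Bodish and Kalmykov \cite{BK} introduced a rational boundary Casimir connection for split symmetric pairs. Bodish and Motorin \cite[Questions 1.4 and 1.8]{BM} ask for such a connection for more general pairs, and for a trigonometric version with values in the twisted Yangian. The case $\theta_-=\theta_+$ of our construction provides both. We do not study their monodromy, nor integral formulas for solutions.

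To define $Q_m$ we need rational $K$-matrices. They are known for classical pairs \cite{O,MR,GR} and from the geometry of quiver varieties \cite{Li,N}. For quantum affine algebras, Appel and Vlaar constructed $K$-matrices in all types \cite{AV1,AV2}. We know of no such general construction for Yangians, so we give one. It uses Drinfeld's method of successive approximation by coalgebra cohomology \cite{D2}. The passage to boundary modules uses Sklyanin's dressing \cite{Sk}, and rationality follows from a Schur lemma, on the pattern of \cite{AV1,AV2}.

In Section \ref{sec:qkz} we construct the $K$-matrices and define the difference equations. In Section \ref{sec:diff} we introduce the differential operators and prove the main theorem. In Section \ref{sec:special} we recover the system of \cite{T} and obtain the boundary Casimir connections.

\section{Boundary rational qKZ equation}\label{sec:qkz}

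\subsection{The Yangian and its $R$-matrix}

Fix $\hbar,c\in\C^\times$ and a nondegenerate invariant form $(\,,)$ on $\g$, with dual bases $\xi_a,\xi^a$. Set
\[
\Omega=\sum_a\xi_a\otimes\xi^a,\qquad q(A)=\sum_a(A\xi_a)\xi^a\in U\g\quad(A\in\End\g).
\]
We write $H=\ad h$ and $H'=\ad h'$. Subscripts, or superscripts in parentheses, indicate tensor components. We use the following standard facts about $Y$; see \cite{D1,GRW,GTW}.

(Y1) The Hopf algebra $Y$ is generated by $\g$, whose elements are primitive, and by a linear copy $J(\g)$, with $[\xi,J(\eta)]=J([\xi,\eta])$ and
\[
\Delta J(\xi)=J(\xi)\otimes1+1\otimes J(\xi)+\tfrac\hbar2[\xi\otimes1,\Omega].
\]
For the filtration $\deg\xi=0$, $\deg J(\xi)=1$ we have $\mathrm{gr}\,Y=U(\g[z])$. The map $\Delta-\Delta^{\op}$ lowers the degree by one and induces $\hbar\delta$, where $\delta(\xi z^r)=\sum_{i+j=r-1}[\xi\otimes1,\Omega]z_1^iz_2^j$.

(Y2) Automorphisms of $\g$ extend to Hopf automorphisms of $Y$ by acting on both copies of $\g$. There are also Hopf automorphisms $\tau_u$ and an algebra automorphism $\iota$, all fixing $\g$, with $\tau_uJ(\xi)=J(\xi)+u\xi$ and $\iota J(\xi)=-J(\xi)$. The map $\iota$ reverses the coproduct.

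(Y3) Let $\g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a triangular decomposition, and let $\epsilon$ be $\pm1$ on $\mathfrak n_\pm$ and $0$ on $\mathfrak h$. Then for $h,h'\in\mathfrak h$,
\[
[J(h),J(h')]=-\tfrac{\hbar^2}{16}[q(H\epsilon),q(H'\epsilon)].
\]

(Y4) There is a unique $\cR(u)\in1+u^{-1}(Y\otimes Y)[[u^{-1}]]$ such that
\begin{gather*}
\cR(u)\,(\tau_u\otimes1)\Delta(a)=(\tau_u\otimes1)\Delta^{\op}(a)\,\cR(u)\qquad(a\in Y),\\
(\Delta\otimes1)\cR=\cR_{13}\cR_{23},\qquad(1\otimes\Delta)\cR=\cR_{13}\cR_{12}.
\end{gather*}
It satisfies $(\tau_v\otimes\tau_w)\cR(u)=\cR(u+v-w)$ and the Yang--Baxter equation
\[
\cR_{12}(u)\cR_{13}(u+v)\cR_{23}(v)=\cR_{23}(v)\cR_{13}(u+v)\cR_{12}(u).
\]
In each total degree this is an identity of rational functions of $u,v$, so we may put $v=u$. By uniqueness, $\cR$ is fixed by the diagonal action of $\mathrm{Aut}\,\g$, and $(\iota\otimes\iota)\cR=\cR_{21}$.

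All modules below are finite-dimensional. We write $V^\phi$ for the pull-back of $V$ by $\phi$, and $V(u)=V^{\tau_u}$. The flip of tensor factors is $P$.

(Y5) For irreducible $V,V'$, the operator $\cR(u)$ on $V\otimes V'$ is a scalar series times a rational function $R_{V,V'}(u)$. We normalize the latter to be $1$ on the $\g$-submodule generated by the product of the highest weight vectors. Then $PR_{V,V'}(u-v):V(u)\otimes V'(v)\to V'(v)\otimes V(u)$ is $Y$-linear. These matrices satisfy the Yang--Baxter equation and $R_{V',V}(-u)_{21}R_{V,V'}(u)=1$. Nontrivial irreducible modules exist, and their trace forms on $\g$ are nonzero multiples of $(\,,)$.

Define $da=\Delta a-a\otimes1-1\otimes a$ on $Y$, and $d=d\otimes1-1\otimes d$ on $Y\otimes Y$.

\begin{lem}\label{lem:cohomology}
{\rm(i)} If $a\in Y$ and $da=0$, then $a\in\g$.

{\rm(ii)} If $E\in Y\otimes Y$, $dE=0$ and $[\Delta\xi,E]\in dY$ for all $\xi\in\g$, then $E\in dY$.
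\end{lem}

\begin{proof}
(i) If $a$ had degree $r\ge1$, its symbol would be a nonzero element $\xi z^r$ killed by $\delta$, which is impossible. So $a$ is a primitive element of $U\g$.

(ii) The adjoint action of $\g$ is semisimple and commutes with $d$. We may therefore replace $E$ by its invariant component. We use induction on the degree $r$ of $E$. By Cartier's theorem \cite[Proposition 2.2]{D2}, every $2$-cocycle of an enveloping algebra is a coboundary plus an element of the exterior square of the Lie algebra. So the symbol of $E$ is $d\bar a+\rho$ with $\rho\in\Lambda^2\g[z]$. We can take $\bar a$ and $\rho$ invariant and homogeneous of degree $r$. Subtracting the coboundary of an invariant lift of $\bar a$, we may assume that the symbol is $\rho$. It remains to show $\rho=0$.

Antisymmetrizing $dE=0$ gives
\[
\mathrm{Alt}\bigl((\Delta-\Delta^{\op})\otimes1-1\otimes(\Delta-\Delta^{\op})\bigr)E=0,
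\]
hence $\mathrm{Alt}(\delta\otimes1-1\otimes\delta)\rho=0$. The graded dual of $(\g[z],\delta)$ is the Lie algebra $w\g[w]$, with $z^i$ dual to $w^{i+1}$. Thus $\rho$ is an invariant $2$-cocycle on $w\g[w]$. It has the form $\rho(\xi w^i,\eta w^j)=\rho_i\,(\xi,\eta)$ for $i+j=s:=r+2$, and vanishes on other pairs of degrees. Skew-symmetry gives $\rho_{s-i}=-\rho_i$. The cocycle identity then gives $\rho_{i+j}=\rho_i+\rho_j$ for $i+j<s$. Hence $\rho_i=i\rho_1$ and $s\rho_1=0$.
\end{proof}

\subsection{$K$-matrices}

Let $\theta$ be a nontrivial involution and $\g=\fk\oplus\fp$ its eigenspace decomposition. Since $\g$ is simple, $[\fp,\fp]=\fk$ and $[\fk,\fp]=\fp$. Let $\Omega_\fk$ and $C_\fk$ be the Casimir tensor and the Casimir element of $\fk$. Following \cite{Mac,BR}, set
\[
B^\pm(p)=J(p)\pm\tfrac\hbar4[p,C_\fk]\qquad(p\in\fp).
\]
The twisted Yangian $Y^\pm_\theta$ is the subalgebra generated by $\fk$ and $B^\pm(\fp)$. The maps $B^\pm$ are $\fk$-equivariant, and (Y1) gives
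\begin{equation}\label{eq:coideal}
dB^+(p)=\hbar[p\otimes1,\Omega_\fk],\qquad dB^-(p)=-\hbar[1\otimes p,\Omega_\fk].
\end{equation}
Hence $\Delta Y_\theta^+\subset Y\otimes Y_\theta^+$ and $\Delta Y_\theta^-\subset Y_\theta^-\otimes Y$.

Put $\omega=\iota\theta$ and $\cF(u)=(1\otimes\omega)\cR(u)$. Then $\omega B^+(p)=B^-(p)$, $\omega\tau_u=\tau_{-u}\omega$, and $\omega$ reverses the coproduct. By (Y4), $\cF$ commutes with $\Delta\fk$, is fixed by $\theta\otimes\theta$, and satisfies
\begin{gather}
\cF_{21}=\cF_{12},\qquad(\Delta\otimes1)\cF=\cF_{13}\cF_{23},\qquad(1\otimes\Delta)\cF=\cF_{12}\cF_{13},\label{eq:F1}\\
\cF(u+v)\,(\tau_u\otimes\tau_v\omega)\Delta(a)=(\tau_u\otimes\tau_v\omega)\Delta^{\op}(a)\,\cF(u+v).\label{eq:F2}
\end{gather}
We use \eqref{eq:F2} only for $v=0$ and $v=u$.

\begin{prop}\label{prop:K}
There is a unique $K(u)\in1+u^{-1}Y[[u^{-1}]]$ such that
\begin{align}
\Delta K(u)&=K_1(u)\cF(2u)K_2(u),\label{eq:Ka}\\
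K(u)\,\tau_u(b)&=\tau_u\omega(b)\,K(u)\qquad(b\in Y_\theta^+).\label{eq:Kb}
\end{align}
Moreover $\tau_vK(u)=K(u+v)$.
\end{prop}

\begin{proof}
The leading coefficient of the difference of two solutions is primitive and commutes with $\fp$. It vanishes by Lemma \ref{lem:cohomology}(i). This proves uniqueness. The last assertion follows, because $\tau_vK(u-v)$ is again a solution.

For existence write $\cF=\cF(2u)$ and $b^\pm=B^\pm(p)+up$. Suppose that $K\in1+u^{-1}Y[u^{-1}]$ is invariant under $\fk$ and $\theta$, and that for all $p\in\fp$
\begin{align*}
E&:=\Delta K-K_1\cF K_2=u^{-m}E_m+O(u^{-m-1}),\\
\Gamma(p)&:=Kb^+-b^-K=u^{1-m}\Gamma_m(p)+O(u^{-m}).
\end{align*}
For $m=1$ we can take $K=1$. Adding $u^{-m}a$ to $K$ adds $da$ to $E_m$ and $[a,p]$ to $\Gamma_m(p)$. It suffices to find an element $a$, invariant under $\fk$ and $\theta$, which cancels both.

By \eqref{eq:F1}, the two ways of iterating the right side of \eqref{eq:Ka} give the same product $K_1\cF_{12}\cF_{13}K_2\cF_{23}K_3$. So coassociativity gives $dE_m=0$.

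Next we move $\Delta b^+$ to the left through $K_2$, $\cF$ and $K_1$ in turn. By \eqref{eq:coideal} and \eqref{eq:F2}, and up to terms containing $\Gamma$, it becomes successively
\[
b^+_1+b^-_2+\hbar[p_1,\Omega_\fk],\qquad b^+_1+b^-_2-\hbar[p_2,\Omega_\fk],\qquad\Delta b^-.
\]
Keeping those terms, we get
\[
K_1\cF K_2\,\Delta b^+-\Delta b^-\,K_1\cF K_2=\Gamma(p)_1\cF K_2+K_1\cF\,\Gamma(p)_2 .
\]
Subtract this from $\Delta\Gamma(p)=\Delta K\Delta b^+-\Delta b^-\Delta K$ and take the coefficient of $u^{1-m}$. The result is
\begin{equation}\label{eq:obstruction}
d\Gamma_m(p)=[E_m,\Delta p].
\end{equation}
Since $E_m$ commutes with $\Delta\fk$, Lemma \ref{lem:cohomology}(ii) gives $E_m\in dY$. Both $\fk$ and $\theta$ act semisimply on $Y$, so $E_m$ is the coboundary of an invariant element. After correcting $K$ we may assume $E_m=0$.

By \eqref{eq:obstruction} and Lemma \ref{lem:cohomology}(i), $\Gamma_m(p)$ now lies in $\g$. By invariance, $\Gamma_m$ is a $\fk$-equivariant map $\fp\to\fp$. Take traces in a nontrivial irreducible $Y$-module. We have
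\[
\tr(b^+)^2-\tr(b^-)^2=\hbar\tr\bigl([J(p)+up,\,p]\,C_\fk\bigr)=0.
\]
On the other hand $Kb^+K^{-1}=b^-+\Gamma(p)K^{-1}$ shows that this difference is $2u^{2-m}\tr(p\,\Gamma_m(p))+O(u^{1-m})$. Hence $\Gamma_m$ is skew. Equivariance and skewness imply that $[\Gamma_mp,p']+[p,\Gamma_mp']$ is orthogonal to $\fk$, so it vanishes. Thus $\Gamma_m$, extended by zero on $\fk$, is a derivation of $\g$ commuting with $\theta$. It equals $\ad\zeta$ for some $\zeta$ in the center of $\fk$. Subtracting $u^{-m}\zeta$ from $K$ cancels $\Gamma_m$ and keeps $E_m=0$.
\end{proof}

\begin{prop}\label{prop:tensorK}
The series $\cK(u)=\cF(u)K_1(u)\cR(u)$ has coefficients in $Y\otimes Y_\theta^+$. It satisfies $(\tau_v\otimes1)\cK(u)=\cK(u+v)$ and
\begin{align}
(\Delta\otimes1)\cK(u)&=\cK_{13}(u)\cF_{12}(2u)\cK_{23}(u),\label{eq:TKa}\\
\cK(u)\,(\tau_u\otimes1)\Delta(b)&=(\tau_u\omega\otimes1)\Delta(b)\,\cK(u)\qquad(b\in Y_\theta^+).\label{eq:TKb}
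\end{align}
\end{prop}

\begin{proof}
The shift property holds for each of the three factors. For \eqref{eq:TKb}, apply (Y4), then \eqref{eq:Kb}, then \eqref{eq:F2} with $v=0$ and $a=\omega(b)$. The second step is allowed because $\Delta^{\op}(b)\in Y_\theta^+\otimes Y$. The left side of \eqref{eq:TKa} is
\[
\cF_{13}(u)K_1(u)\bigl(\cF_{23}(u)\cF_{12}(2u)\cR_{13}(u)\bigr)K_2(u)\cR_{23}(u).
\]
The three factors in parentheses may be reversed. Indeed, this is the Yang--Baxter equation for the order $1,3,2$, with $\omega$ applied to the second component. This proves \eqref{eq:TKa}.

Write $\cK=\sum\cK^{[m]}u^{-m}$, and suppose $\cK^{[j]}\in Y\otimes Y_\theta^+$ for $j<m$. Let $\varphi$ be a linear form on $Y$ vanishing on $Y_\theta^+$, and put $a=(1\otimes\varphi)\cK^{[m]}$. The coefficient of $u^{-m}$ in \eqref{eq:TKa} shows that $da=0$. The coefficient of $u^{1-m}$ in \eqref{eq:TKb} for $b=B^+(p)$ shows that $[a,p]=0$. Hence $a=0$, and $\cK^{[m]}\in Y\otimes Y_\theta^+$.
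\end{proof}

\begin{prop}\label{prop:rationalK}
Let $V$ and $W$ be irreducible modules over $Y$ and $Y_\theta^+$. There is a nonzero rational $Y_\theta^+$-intertwiner
\[
K^+_{V,W}(u):V(u)\otimes W\to V^\omega(-u)\otimes W.
\]
It is unique up to a scalar rational function, and generically invertible. For irreducible $V_1,V_2$, write $K_i^+=K^+_{V_i,W}$, $R=R_{V_1,V_2}$ and $\bar R=R_{V_1,V_2^\omega}$. Then on $V_1\otimes V_2\otimes W$
\begin{multline}\label{eq:RE}
R(u_1-u_2)K_1^+(u_1)\bar R(u_1+u_2)K_2^+(u_2)\\
=K_2^+(u_2)\bar R(u_1+u_2)K_1^+(u_1)R(u_1-u_2).
\end{multline}
\end{prop}

\begin{proof}
We first show that a series $X=X_0+X_1u^{-1}+\cdots$ in $\End(V\otimes W)$ commuting with $(\tau_u\otimes1)\Delta Y_\theta^+$ is scalar. It suffices to show that $X_0$ is scalar, since we can then subtract it and repeat.

Let $\g$ act on $\End(V\otimes W)$ by $\xi\cdot A=[\xi\otimes1,A]$. The coefficient of $u$ in the commutator with $B^+(p)$ gives $p\cdot X_0=0$. So $X_0$ commutes with $\g\otimes1$, and therefore with $1\otimes\fk$. The map $\psi(\xi)=[X_0,J(\xi)\otimes1]$ is $\g$-equivariant, and the constant term of the commutator gives
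\[
p\cdot X_1=\psi(p)+[X_0,1\otimes B^+(p)].
\]
The last term is $\g$-invariant, while the other two have no invariant component. Hence the last term vanishes and $p\cdot X_1=\psi(p)$. From $\fk=[\fp,\fp]$ we get $\kappa\cdot X_1=2\psi(\kappa)$ for $\kappa\in\fk$. Then
\[
\psi([\kappa,p])=[\kappa,p]\cdot X_1=\kappa\cdot\psi(p)-2p\cdot\psi(\kappa)=3\psi([\kappa,p]).
\]
So $\psi$ vanishes on $\fp$, and hence on $\g$. Thus $X_0$ commutes with $Y\otimes Y_\theta^+$ and is scalar.

It follows that $\cK(u)$ spans the space of solutions of \eqref{eq:TKb} in $\End(V\otimes W)((u^{-1}))$. These linear equations are defined over $\C(u)$. Therefore $\cK(u)$ acts as a scalar series times a rational solution. This proves the first assertions.

By Proposition \ref{prop:tensorK}, $\cK(u)$ acts on $(V_1(v_1)\otimes V_2(v_2))\otimes W$ as
\[
\cK_{13}(u+v_1)\cF_{12}(2u+v_1+v_2)\cK_{23}(u+v_2).
\]
The $Y$-linear map $PR(v_1-v_2)$ intertwines this with the corresponding operator for the opposite order of $V_1,V_2$. Since $\cF_{21}=\cF_{12}$, the scalar series on both sides agree. Cancelling them gives \eqref{eq:RE}.
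\end{proof}

The normalization in (Y5) is preserved when both modules are twisted by $\omega$, or both by $\iota$. So (Y4) gives
\begin{equation}\label{eq:Rsym}
R_{V_2^\omega,V_1^\omega}(u)_{21}=R_{V_1,V_2}(u)=R_{V_2^\iota,V_1^\iota}(u)_{21}.
\end{equation}
The map $\iota$ exchanges $Y_\theta^+$ and $Y_\theta^-$. Hence for an irreducible $Y_\theta^-$-module $W$ we obtain a $Y_\theta^-$-intertwiner
\[
K^-_{W,V}(u):=K^+_{V^\iota,W^\iota}(-u)_{21}:\ W\otimes V(u)\to W\otimes V^\omega(-u).
\]
It satisfies the mirror image of \eqref{eq:RE}. We fix the scalar normalizations of the $K$-matrices arbitrarily.

\subsection{The difference equations}

We return to the data of the introduction. Write $\g=\fk_\pm\oplus\fp_\pm$, $\omega_\pm=\iota\theta_\pm$ and $Y^\pm=Y^\pm_{\theta_\pm}$. Fix $Y$-isomorphisms $g_m:V_m^{\theta_+\theta_-}\to V_m$. They commute with the action of $\fa$.

For irreducible modules $U_j$ and generic $u_j$, consider the space
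\begin{equation}\label{eq:space}
W_-\otimes U_1(u_1)\otimes\dots\otimes U_n(u_n)\otimes W_+,
\end{equation}
with components numbered $0,\dots,n+1$. For $t\in\fa$ define maps between such spaces as follows.
\begin{itemize}
\item For $0<i<n$, the map $S_i=PR_{U_i,U_{i+1}}(u_i-u_{i+1})$ exchanges the components $i$ and $i+1$.
\item The map $S_n=K^+_{U_n,W_+}(u_n)$ replaces $U_n(u_n)$ by $U_n^{\omega_+}(-u_n)$.
\item The map $S_0=e^{t/2}K^-_{W_-,U_1}(u_1+c/2)e^{-t/2}$ replaces $U_1(u_1)$ by $U_1^{\omega_-}(-u_1-c)$. The right exponential acts through the old first module and the left one through the new.
\end{itemize}
Starting from $U_j(u_j)=V_j(y_j)$, set
\begin{equation}\label{eq:Q}
Q_m(t\,|\,y)=g_m\,S_{m-1}\cdots S_1S_0S_1\cdots S_{n-1}S_nS_{n-1}\cdots S_m.
\end{equation}
This operator replaces $V_m(y_m)$ by $V_m(y_m-c)$. Put $R_{i,j}=R_{V_i,V_j}$ and $\bar R_{j,m}=R_{V_j,V_m^{\omega_+}}$. Then
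\begin{align*}
Q_m(t\,|\,y)={}&R_{m,m-1}(y_m-y_{m-1}-c)\cdots R_{m,1}(y_m-y_1-c)\\
&\times e^{t/2}g_mK^-_{W_-,V_m^{\omega_+}}(c/2-y_m)\,e^{t/2}\prod_{j\ne m}\bar R_{j,m}(y_j+y_m)\\
&\times K^+_{V_m,W_+}(y_m)\,R_{m,n}(y_m-y_n)\cdots R_{m,m+1}(y_m-y_{m+1}).
\end{align*}
Here $j$ increases from left to right, and both exponentials act through $V_m$. Let $\Theta_m$ denote the shift $y_m\mapsto y_m-c$ on functions of $y$.

\begin{prop}\label{prop:consistent}
The operators $\Theta_m^{-1}Q_m(t\,|\,y)$ $(1\le m\le n)$ commute.
\end{prop}

\begin{proof}
Let $n\ge2$. By (Y5), the maps $S_1,\dots,S_{n-1}$ satisfy the relations of the symmetric group. Maps with nonadjacent indices commute. By \eqref{eq:Rsym}, equation \eqref{eq:RE} says that $S_{n-1}S_nS_{n-1}S_n=S_nS_{n-1}S_nS_{n-1}$. Its mirror image is the same relation for $S_0,S_1$ at $t=0$. We pass to general $t$ by conjugating with $e^{t/2}$ on the components $1$ and $2$, which commutes with $S_1$.

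Thus the $S_i$ satisfy the affine braid relations of type $C_n$. In the affine braid group the elements
\[
S_{m-1}^{-1}\cdots S_1^{-1}S_0S_1\cdots S_n\cdots S_m\qquad(1\le m\le n)
\]
commute \cite[\S3.2]{M}. For $l\ne m$, the module $V_m$ enters $Q_l$ only through $R$-matrices, and these are compatible with the isomorphism $g_m$. The assertion follows.
\end{proof}

\begin{defn}
The \emph{boundary rational qKZ equation} attached to these data is the system $\Theta_mf=Q_m(t\,|\,y)f$ $(1\le m\le n)$.
\end{defn}

\section{Compatible differential equations}\label{sec:diff}

\subsection{Commuting differential operators}

Write $\g=\fz\oplus\g'$, where $\fz$ is the centralizer of $\fa$ and $\g'$ is the sum of the $\fa$-weight spaces $\g_\lambda$ with $\lambda\ne0$. For $t\in\fa$ put
\[
\theta_t=e^{\ad t/2}\theta_-e^{-\ad t/2}=e^{\ad t}\theta_-,\qquad\sigma=\theta_-\theta_+,\qquad\sigma_t=\theta_t\theta_+=e^{\ad t}\sigma.
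\]
Let $\g=\fk_t\oplus\fp_t$ be the decomposition for $\theta_t$. Note that $Y^-_{\theta_t}=e^{\ad t/2}Y^-$. We take $t$ such that $\sigma_t-1$ is invertible on $\g'$; this excludes a locally finite union of hyperplanes. On $\g'$ define
\begin{equation}\label{eq:G}
\Phi=\frac{\sigma_t+1}{\sigma_t-1},\qquad G=\theta_++\Phi(1+\theta_+)=-\theta_t+\Phi(1+\theta_t),
\end{equation}
and extend both by zero on $\fz$. The two expressions for $G$ agree because $\theta_t=\sigma_t\theta_+$.

For $h\in\fa$, the operators $H$ and $\Phi$ are skew and commute with each other. Each anticommutes with $\theta_+$ and with $\theta_t$. Hence $HG$ is symmetric. By \eqref{eq:G}, for $\xi\in\g'$ we have $\xi+G\xi\in\fp_t$ and $\xi-G\xi\in\fp_+$. Moreover
\begin{equation}\label{eq:split}
\begin{gathered}
\g'=(\fp_t\cap\g')\oplus(\fp_+\cap\g'),\\
G=1\ \text{on the first summand},\qquad G=-1\ \text{on the second}.
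\end{gathered}
\end{equation}
Now set
\begin{equation}\label{eq:IM}
I_h(t)=J(h)+\tfrac\hbar4q(HG)\in Y,\qquad M_h(t)=\tfrac\hbar2\bigl(H(1+G)\otimes1\bigr)\Omega.
\end{equation}

\begin{lem}\label{lem:both}
We have $I_h(t)\in Y^-_{\theta_t}\cap Y^+$ and $dI_h(t)=M_h(t)\in\fk_t\otimes\fk_+$.
\end{lem}

\begin{proof}
For an involution $\theta$ with $\theta h=-h$ we have $[h,C_\fk]=q(\frac12[H,\theta])=q(H\theta)$. So \eqref{eq:G} gives
\begin{equation}\label{eq:two}
I_h(t)=B^+(h)+\tfrac\hbar4q\bigl(H\Phi(1+\theta_+)\bigr)=B^-(h)+\tfrac\hbar4q\bigl(H\Phi(1+\theta_t)\bigr),
\end{equation}
where $B^+$ is formed with $\theta_+$ and $B^-$ with $\theta_t$. Since $H\Phi$ commutes with both involutions, the two quadratic terms lie in $U\fk_+$ and $U\fk_t$ respectively. The formula for $dI_h$ follows from (Y1) and from $dq(A)=2(A\otimes1)\Omega$ for symmetric $A$. By \eqref{eq:split}, $H(1+G)$ kills $\fp_+$ and has image in $\fk_t$.
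\end{proof}

\begin{lem}\label{lem:flat}
For $h,h'\in\fa$ we have $\partial_hI_{h'}=\partial_{h'}I_h$ and $[I_h,I_{h'}]=0$.
\end{lem}

\begin{proof}
The first identity follows from $\partial_h\Phi=-2H\sigma_t(\sigma_t-1)^{-2}$ and \eqref{eq:two}. Put $Z=[I_h,I_{h'}]$. We prove $Z=0$ in four steps.

\emph{Step 1: $Z\in U\g$.} For $A\in\End\g$ we have
\begin{equation}\label{eq:Jq}
[J(h),q(A)]=\sum_a\bigl(J(HA\xi_a)\xi^a-(AH\xi_a)J(\xi^a)\bigr).
\end{equation}
Take $A=H'G$. Both $HA=HH'G$ and $AH=HH'(\Phi-(1+\Phi)\theta_+)$ are unchanged when $h$ and $h'$ are exchanged. So the terms of $Z$ linear in $J$ cancel. Choose a Cartan subalgebra containing $\fa$. Then (Y3) gives
\begin{equation}\label{eq:Z}
Z=\tfrac{\hbar^2}{16}\bigl([q(HG),q(H'G)]-[q(H\epsilon),q(H'\epsilon)]\bigr).
\end{equation}

\emph{Step 2: $Z\in\g$.} Consider the trilinear form
\[
\Psi(\eta_1,\eta_2,\eta_3)=\bigl(\eta_1,[H\eta_2,H'\eta_3]-[H'\eta_2,H\eta_3]\bigr).
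\]
For $\eta_i\in\g_{\lambda_i}$ it vanishes unless $\lambda_1+\lambda_2+\lambda_3=0$, and then it equals
\[
\bigl(\lambda_2(h)\lambda_3(h')-\lambda_2(h')\lambda_3(h)\bigr)\,(\eta_1,[\eta_2,\eta_3]).
\]
Both factors are alternating in the three indices. Thus $\Psi$ is symmetric, and it vanishes if one argument lies in $\fz$. Its restrictions to $\fp_t$, $\fp_+$, $\mathfrak n_+$ and $\mathfrak n_-$ are zero.

Let $A$ be $G$ or $\epsilon$. Identify $\mathrm{gr}\,U\g$ with the polynomial functions on $\g$. The cubic symbol of $[q(HA),q(H'A)]$ is the Poisson bracket
\[
4(\xi,[HA\xi,H'A\xi])=2\Psi(\xi,A\xi,A\xi).
\]
It depends only on the component of $\xi$ in $\g'$. For $\xi\in\g'$ write $\xi=\xi'+\xi''$ with $A\xi'=\xi'$ and $A\xi''=-\xi''$. By \eqref{eq:split}, $\Psi$ vanishes on each of the two eigenspaces. Therefore
\[
\Psi(\xi,A\xi,A\xi)=-\Psi(\xi',\xi',\xi'')-\Psi(\xi',\xi'',\xi'')=-\tfrac13\Psi(\xi,\xi,\xi).
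\]
The result is the same for $G$ and $\epsilon$, so $Z$ has PBW degree at most two. The antipode of $U\g$ fixes the four elements $q(\cdot)$ in \eqref{eq:Z}, so it sends $Z$ to $-Z$. It acts by $(-1)^r$ on symmetrized products of length $r$. Hence $Z\in\g$.

\emph{Step 3: $Z\in\mathfrak m:=\fk_t\cap\fk_+$.} Write the first expression in \eqref{eq:two} as $B^+(h)+N_h$. The automorphism $\theta_+$ negates $B^+(h)$ and fixes $N_h$. So the $\theta_+$-odd part of $Z$ is
\[
[B^+(h),N_{h'}]-[B^+(h'),N_h].
\]
Take $A=H'\Phi(1+\theta_+)$ and dual bases adapted to $\fk_+\oplus\fp_+$. Since $B^+$ is $\fk_+$-equivariant, \eqref{eq:Jq} holds with $B^+$ in place of $J$, where we extend $B^+$ by zero on $\fk_+$. Both $HA$ and $AH=HH'\Phi(1-\theta_+)$ are unchanged when $h$ and $h'$ are exchanged. Thus the odd part vanishes, and $Z\in\fk_+$. The second expression in \eqref{eq:two} gives $Z\in\fk_t$ in the same way.

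\emph{Step 4: $Z=0$.} The subalgebra $\mathfrak m$ is fixed by $\sigma_t$, so it lies in $\fz$. For $\mu\in\mathfrak m$, the operator $\ad\mu$ commutes with $H$, $\theta_t$ and $\theta_+$. Hence $[\mu,I_h]=0$. In a nontrivial irreducible $Y$-module we obtain
\[
\tr(\mu Z)=\tr([\mu,I_h]I_{h'})=0.
\]
So $Z$ is orthogonal to $\mathfrak m$. If $\sigma$ is semisimple, the form is nondegenerate on $\fz^\sigma$ and on its $\theta_+$-fixed part $\mathfrak m$. Then $Z=0$.

In general, let $\sigma=e^{\ad\nu}\sigma_s$ be the Jordan decomposition. The automorphism $\sigma$ fixes $\fa$ pointwise, and $\theta_+\sigma\theta_+=\sigma^{-1}$. Hence $\nu\in\mathfrak l\cap\fp_+$, where $\mathfrak l=\fz^{\sigma_s}$ is $\theta_+$-stable and reductive in $\g$. For any $\nu'\in\mathfrak l\cap\fp_+$, the map $e^{\ad\nu'}\sigma_s\theta_+$ is an involution equal to $-1$ on $\fa$, so it can replace $\theta_-$. We have proved $Z=0$ when $\nu'$ is semisimple. Such $\nu'$ are dense in $\mathfrak l\cap\fp_+$ \cite{KR}, and the case $\nu'=\nu$ follows by continuity.
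\end{proof}

By Lemma \ref{lem:both}, the iterated coproduct of $I_h(t)$ in $Y^{\otimes(n+2)}$ is
\begin{equation}\label{eq:Lhat}
\begin{split}
\widehat L_h(t)&=\sum_{j=0}^{n+1}I_h(t)^{(j)}+\sum_{0\le i<j\le n+1}M_h(t)^{(i,j)}\\
&\in Y^-_{\theta_t}\otimes Y^{\otimes n}\otimes Y^+.
\end{split}
\end{equation}
Let $Y^-_{\theta_t}$ act on $W_-$ through $e^{-\ad t/2}:Y^-_{\theta_t}\to Y^-$. Then $\widehat L_h(t)$ acts on every space \eqref{eq:space}. For $U_j(u_j)=V_j(y_j)$ denote this operator by $L_h(t\,|\,y)$. Thus
\[
L_h(t\,|\,y)=L_h(t\,|\,0)+\sum_{j=1}^ny_jh^{(j)}.
\]
Define
\[
D_h(t\,|\,y)=c\,\partial_h+L_h(t\,|\,y)\qquad(h\in\fa).
\]

\begin{prop}\label{prop:commute}
For all $h,h'\in\fa$ we have $[D_h,D_{h'}]=0$.
\end{prop}

\begin{proof}
Lemma \ref{lem:flat} gives $[\widehat L_h,\widehat L_{h'}]=0$, hence $[L_h,L_{h'}]=0$. Because of the twist in the component $0$, the derivative $\partial_hL_{h'}$ is the image of
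\[
\partial_h\widehat L_{h'}-\tfrac12[h^{(0)},\widehat L_{h'}].
\]
The first term is symmetric in $h,h'$ by Lemma \ref{lem:flat}. For the second, apply $\tau_v$ to the component $0$ of $[\widehat L_h,\widehat L_{h'}]=0$. This replaces $\widehat L_h$ by $\widehat L_h+vh^{(0)}$, and the coefficient of $v$ gives $[h^{(0)},\widehat L_{h'}]=[h'^{(0)},\widehat L_h]$.
\end{proof}

\subsection{Compatibility}

\begin{thm}\label{thm:main}
Let $\theta_\pm$ be nontrivial involutions of a complex simple Lie algebra $\g$, and let $\fa\subset\fp_-\cap\fp_+$ be a commutative subspace of semisimple elements. Let $W_\pm$ be finite-dimensional irreducible $Y^\pm$-modules. Let $V_1,\dots,V_n$ be finite-dimensional irreducible $Y$-modules with $V_m^{\theta_+\theta_-}\cong V_m$. Then the operators
\[
D_h(t\,|\,y)\quad(h\in\fa),\qquad\Theta_m^{-1}Q_m(t\,|\,y)\quad(1\le m\le n)
\]
commute pairwise. In particular the following system is compatible:
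\[
\begin{cases}
\Theta_mf(t\,|\,y)=Q_m(t\,|\,y)f(t\,|\,y)&(1\le m\le n),\\
D_h(t\,|\,y)f(t\,|\,y)=0&(h\in\fa).
\end{cases}
\]
\end{thm}

\begin{proof}
By Propositions \ref{prop:consistent} and \ref{prop:commute}, it remains to prove
\begin{equation}\label{eq:goal}
Q_m(t\,|\,y)D_h(t\,|\,y)=D_h(t\,|\dots,y_m-c,\dots)Q_m(t\,|\,y).
\end{equation}
The operator $D_h=c\,\partial_h+\widehat L_h(t)$ is defined on every space \eqref{eq:space}. We show that each factor in \eqref{eq:Q} intertwines these operators on its source and target. For the $Y$-isomorphism $g_m$ this is clear.

Write the iterated coproduct of $I_h(t)$ with $n+1$ components as a finite sum
\[
\Lambda=\sum_re^{\ad t/2}(b_r)\otimes a_r(t),\qquad b_r\in Y^-,\quad a_r(t)\in Y^{\otimes(n-1)}\otimes Y^+.
\]
By coassociativity, $\widehat L_h$ is obtained by applying $\Delta$ to any one component of $\Lambda$. For $0<i<n$ the map $S_i$ is $Y$-linear, and the map $S_n$ is $Y^+$-linear. Neither depends on $t$. Applying $\Delta$ to the component $i$ or $n$ of $\Lambda$, we see that they intertwine $D_h$.

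For $S_0$, apply $\Delta$ to the component $0$. The twist on $W_-$ cancels $e^{\ad t/2}$ there, and we obtain
\[
e^{-t^{(1)}/2}D_h\,e^{t^{(1)}/2}=c\,\partial_h+\frac c2h^{(1)}+\sum_r\Delta(b_r)\otimes a_r(t).
\]
Adding $\frac c2h^{(1)}$ has the same effect as applying $\tau_{c/2}$ to the component $1$. Therefore the right side equals
\begin{equation}\label{eq:gauged}
c\,\partial_h+\sum_rb_r\big|_{W_-\otimes U_1(u_1+c/2)}\otimes a_r(t).
\end{equation}
On the target of $S_0$ the first module is $U_1^{\omega_-}(-u_1-c)$. The same computation there gives \eqref{eq:gauged} with $U_1^{\omega_-}(-u_1-c/2)$ in place of $U_1(u_1+c/2)$. The map $K^-_{W_-,U_1}(u_1+c/2)$ is $Y^-$-linear and independent of $t$, so it intertwines these two operators. Hence $S_0$ intertwines $D_h$, and \eqref{eq:goal} follows.
\end{proof}

\section{Special cases}\label{sec:special}

\subsection{The vector representation}

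Let $\g=\mathfrak{sl}_{2N}$ with the trace form, and put $\hbar=k$. Let $V$ be the vector representation with $J(\g)$ acting by zero. Its basis $v_i$ is indexed by $1,\dots,N,\bar1,\dots,\bar N$, and $e_{ij}$ are the matrix units. Put $Tv_i=v_{\bar i}$ and $\theta_\pm=\mathrm{Ad}\,T$. Let $\fa$ be spanned by $h_a=e_{aa}-e_{\bar a\bar a}$. Write $e^t=\mathrm{diag}(x_i)$, so that $x_{\bar a}=x_a^{-1}$ and $\partial_{h_a}=x_a\partial/\partial x_a$.

For $\zeta$ in the center of $\fk$, the twisted Yangian $Y_\theta^\pm$ has a character equal to $(\zeta,\cdot)$ on $\fk$ and to zero on $B^\pm(\fp)$; see \cite[\S1.3]{Lu} and \cite{BR}. Let $W_+$ and $W_-$ be the characters with $\zeta=\alpha T/2k$ and $\zeta=\beta T/2k$. Take $V_j=V$ and $g_j=1$.

The element $C_\fk$ is scalar on $V$. By \eqref{eq:coideal}, the equation for $K^+$ is $K^+p(u+\alpha T)=p(u-\alpha T)K^+$, and similarly for $K^-$. We get
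\[
K^+(u)=\frac{u+\alpha T}{u+\alpha},\quad K^-(u)=\frac{u-\beta T}{u-\beta},\quad R(u)=\frac{u+kP}{u+k},
\]
and $\bar R_{j,m}=T_mR_{j,m}T_m$. Put $T(x)=e^{t/2}Te^{-t/2}$ and absorb the two outer factors $T_m$ into the $K$-matrices. They become
\[
\frac{y_mT+\alpha}{y_m+\alpha}\qquad\text{and}\qquad\frac{(y_m-c/2)T(x)+\beta}{y_m-c/2+\beta}.
\]
Thus $Q_m$ is the operator of \cite[\S2]{T}.

For $h=\mathrm{diag}(\eta_i)\in\fa$, formula \eqref{eq:IM} gives
\[
M_h=k\sum_{i\ne j}(\eta_i-\eta_j)\frac{x_i}{x_i-x_j}\,e_{ij}\otimes(e_{ji}+e_{\bar j\bar i}).
\]
For $h=h_a$ this is the operator $M_a(x)$ of \cite[\S3.2]{T}. The terms $y_jh^{(j)}$, $M_h^{(j,n+1)}$ and $M_h^{(0,j)}$ act on the $j$-th site as
\begin{multline*}
y_jh+\tfrac\alpha2H(1+\Phi)T+\tfrac\beta2H(\Phi-1)T(x)\\
=y_jh_a+2\,\frac{\alpha+\beta x_a}{x_a^2-1}\,e_{\bar aa}+2\,\frac{\alpha+\beta x_a^{-1}}{1-x_a^{-2}}\,e_{a\bar a}.
\end{multline*}
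This is the operator $I_a(x_a\,|\,y_j)$ of \cite{T}.

The remaining terms of \eqref{eq:Lhat} are scalars and the operators $I_h^{(j)}$ for $1\le j\le n$. On $V$, the element $I_h$ acts as the $\theta_\pm$-invariant diagonal matrix $\frac k4q(H\Phi)$. So the remaining terms lie in the span of the operators $\sum_j(e_{aa}+e_{\bar a\bar a})^{(j)}$, which commute with all $Q_m$ and $L_h$. Their coefficients are sums of expressions $\lambda(h)\varphi(\lambda(t))$, so they form a closed one-form independent of $y$. A gauge transformation commuting with the $Q_m$ therefore removes them. Hence Theorem \ref{thm:main} contains the compatibility theorem of \cite{T}.

\subsection{Boundary Casimir connections}

Let $\theta_-=\theta_+=\theta$ be any nontrivial involution, and let $\fa$ be a Cartan subspace of $\fp$. For a restricted root $\lambda$, put $C_\lambda=\sum_i\kappa_i\kappa^i$, the sum over dual bases of $\fk\cap(\g_\lambda\oplus\g_{-\lambda})$. Then \eqref{eq:two} reads
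\[
I_h(t)=B^+(h)+\frac\hbar2\sum_{\lambda>0}\lambda(h)\coth\frac{\lambda(t)}2\,C_\lambda .
\]

\begin{prop}
For every symmetric pair $(\g,\fk)$, the connection
\[
\partial_h+\frac1cB^+(h)+\frac\hbar{2c}\sum_{\lambda>0}\lambda(h)\coth\frac{\lambda(t)}2\,C_\lambda\qquad(h\in\fa)
\]
with values in $Y_\theta^+$ is flat. So is the connection with values in $U\fk$ given by
\[
\partial_h+\frac\hbar c\sum_{\lambda>0}\frac{\lambda(h)}{\lambda(t)}\,C_\lambda\qquad(h\in\fa).
\]
\end{prop}

\begin{proof}
The first assertion is Lemma \ref{lem:flat}. For the second, replace $I_h(t)$ by $\varepsilon I_h(\varepsilon t)$ and let $\varepsilon\to0$.
\end{proof}

For a split pair, $C_\lambda=-\frac12(F_\lambda-E_\lambda)^2$ with suitably chosen root vectors satisfying $(E_\lambda,F_\lambda)=1$. The second connection is then that of \cite{BK}, and the first is its trigonometric version.

\begin{thebibliography}{GTW}

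\bibitem[AV1]{AV1} A. Appel and B. Vlaar, \emph{Trigonometric K-matrices for finite-dimensional representations of quantum affine algebras}, arXiv:2203.16503.

\bibitem[AV2]{AV2} A. Appel and B. Vlaar, \emph{Tensor K-matrices for quantum symmetric pairs}, Comm. Math. Phys. 406 (2025), 100.

\bibitem[BR]{BR} S. Belliard and V. Regelskis, \emph{Drinfeld J presentation of twisted Yangians}, SIGMA 13 (2017), 011.

\bibitem[BK]{BK} E. Bodish and A. Kalmykov, \emph{Orthogonal Howe duality and dynamical (split) symmetric pairs}, arXiv:2405.08126.

\bibitem[BM]{BM} E. Bodish and I. Motorin, \emph{A Kohno--Drinfeld theorem for $\iota$quantum Weyl groups}, arXiv:2608.06473.

\bibitem[C]{C} I. Cherednik, \emph{Quantum Knizhnik--Zamolodchikov equations and affine root systems}, Comm. Math. Phys. 150 (1992), 109--136.

\bibitem[D1]{D1} V. Drinfeld, \emph{Hopf algebras and the quantum Yang--Baxter equation}, Soviet Math. Dokl. 32 (1985), 254--258.

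\bibitem[D2]{D2} V. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. 1 (1990), 1419--1457.

\bibitem[GTW]{GTW} S. Gautam, V. Toledano Laredo and C. Wendlandt, \emph{The meromorphic R-matrix of the Yangian}, arXiv:1907.03525.

\bibitem[GR]{GR} N. Guay and V. Regelskis, \emph{Twisted Yangians for symmetric pairs of types B, C, D}, Math. Z. 284 (2016), 131--166.

\bibitem[GRW]{GRW} N. Guay, V. Regelskis and C. Wendlandt, \emph{Equivalences between three presentations of orthogonal and symplectic Yangians}, Lett. Math. Phys. 109 (2019), 327--379.

\bibitem[KR]{KR} B. Kostant and S. Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. 93 (1971), 753--809.

\bibitem[Li]{Li} Y. Li, \emph{Quiver varieties and symmetric pairs}, arXiv:1801.06071.

\bibitem[Lu]{Lu} K. Lu, \emph{Classification of twisted Yangians as coideal subalgebras of Yangians}, arXiv:2610.25003.

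\bibitem[M]{M} I. G. Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge University Press, 2003.

\bibitem[Mac]{Mac} N. MacKay, \emph{Rational K-matrices and representations of twisted Yangians}, J. Phys. A 35 (2002), 7865--7876.

\bibitem[MR]{MR} A. Molev and E. Ragoucy, \emph{Representations of reflection algebras}, Rev. Math. Phys. 14 (2002), 317--342.

\bibitem[N]{N} H. Nakajima, \emph{Instantons on ALE spaces for classical groups, involutions on quiver varieties, and quantum symmetric pairs}, arXiv:2510.13007.

\bibitem[O]{O} G. Olshanski, \emph{Twisted Yangians and infinite-dimensional classical Lie algebras}, Lecture Notes in Math. 1510, Springer, 1992.

\bibitem[Sk]{Sk} E. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A 21 (1988), 2375--2389.

\bibitem[T]{T} Y. Takeyama, \emph{Differential equations compatible with boundary rational qKZ equation}, arXiv:0908.2288.

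\bibitem[TV]{TV} V. Tarasov and A. Varchenko, \emph{Dynamical differential equations compatible with rational qKZ equations}, arXiv:math/0403416.

\bibitem[TL]{TL} V. Toledano Laredo, \emph{The trigonometric Casimir connection of a simple Lie algebra}, J. Algebra 329 (2011), 286--327.

\end{thebibliography}

\end{document}
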